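\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Subgraph Isomorphism via Layered Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgraph isomorphism problem asks whether an $n$-vertex host graph contains a copy of a $k$-vertex pattern graph. For planar hosts it can be solved in time $2^{o(k)}n^{O(1)}$, and the exponent drops to roughly $\sqrt k$ for connected patterns of bounded degree.

This paper proves that these bounds do not extend to graphs with product structure, to graphs of bounded layered treewidth, or to classes with $O(\sqrt n)$ separators. Assuming the Exponential Time Hypothesis, there is no $2^{o(k)}n^{O(1)}$ algorithm even if the pattern is a caterpillar of maximum degree $3$ and the host is a subgraph of the strong product of a star and a path.

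The lower bound is tight. On hosts of bounded layered treewidth, every pattern can be found in time $2^{O(k)}n$ if the layering is given, and in time $2^{O(k)}n^2\log n$ if it is not. This improves the factor $2^{O(k\log k)}$ that comes from Eppstein's algorithm. For connected patterns of bounded degree and a given layering, we also show that the optimal exponent in terms of both $k$ and $n$ is $\sqrt{k\log n}$, up to a factor of $O(\sqrt{\log k})$.
\end{abstract}

\section{Introduction}

An instance of \emph{subgraph isomorphism} consists of a $k$-vertex graph $F$, called the \emph{pattern}, and an $n$-vertex graph $G$, called the \emph{host}. The task is to decide whether $G$ contains a \emph{copy} of $F$, that is, a subgraph isomorphic to $F$. In \emph{induced subgraph isomorphism} the copy must be an induced subgraph. Both problems are NP-complete for planar hosts. Eppstein \cite{Epp99} combined Baker's layering technique \cite{Baker} with dynamic programming to solve the planar case in time $2^{O(k\log k)}n$, and he extended the method to hosts that exclude an apex graph as a minor \cite{Epp00}. The running time was reduced to $2^{O(k)}n$ by Dorn \cite{Dorn} for planar hosts, and by Bonsma \cite{Bonsma} for hosts of bounded genus.

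If a polynomial factor in $n$ is allowed, then the dependence on $k$ becomes subexponential. For apex-minor-free hosts, Fomin et al.\ \cite{FLMPPS} gave randomized algorithms that run in time $2^{O(k/\log k)}n^{O(1)}$ for connected patterns, and in time $2^{O(\sqrt k\log^2k)}n^{O(1)}$ for connected patterns of bounded degree. Nederlof \cite{Ned} obtained the first bound for all patterns in planar hosts. Its exponent is optimal under the Exponential Time Hypothesis (ETH), by a result of Bodlaender, Nederlof and van der Zanden \cite{BNZ}. Subexponential pattern-finding algorithms are also known for hosts of polynomial growth \cite{MP17} and, most recently, for hosts that exclude an arbitrary fixed minor \cite{MPP26}.

All of these classes have small separators, and it is natural to ask how much more is needed. The first case to consider is that of graphs of bounded \emph{layered treewidth} \cite{DMW,Sha}. They have $O(\sqrt n)$ separators, and Baker's technique applies to them. They include the apex-minor-free graphs, the graphs drawn on a fixed surface with a bounded number of crossings per edge \cite{DEW}, and all graphs with \emph{product structure}, that is, subgraphs of the strong product of a graph of bounded treewidth and a path \cite{DJMMUW}. Many theorems on planar graphs hold in this generality. For subgraph isomorphism, however, the best dependence on $k$ that we are aware of is $2^{O(k\log k)}$. It follows from Eppstein's method, and the algorithm for bounded twin-width \cite{TW3} has the same dependence. To our knowledge, neither a subexponential algorithm nor a lower bound excluding one was known.

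We show that the right dependence is $2^{\Theta(k)}$, assuming ETH. The lower bound holds in the simplest products, those of a star and a path. Its patterns are trees of maximum degree $3$, for which the planar exponent is close to $\sqrt k$. In particular, strongly sublinear separators do not suffice for a subexponential parameterized algorithm. A square root does survive for connected patterns of bounded degree, but it is the square root of $k\log n$ rather than of $k$.

Both directions rest on separators that are large but have few vertices in each layer. In the lower bound, a separator with one vertex per layer is shared by exponentially many paths, and the pattern must choose a few of them that do not compete for separator vertices. In the upper bound, the layered structure shows that only exponentially many non-isomorphic partial solutions can be attached to any set of $O(k)$ vertices. This count is used only in the analysis, so the algorithm does not have to find the structure.

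Section~\ref{sec:results} gives the definitions and the exact statements. The lower bound is proved in Section~\ref{sec:lower} and the algorithms are given in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Results and Tools}\label{sec:results}

Graphs are finite, simple and undirected. Logarithms are binary, and we assume that $2\le k\le n$.

A \emph{layering} of a graph $G$ assigns an integer to each vertex so that adjacent vertices receive integers that differ by at most one. The vertices that receive $i$ form \emph{layer} $i$. A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_t\subseteq V(G)$ to each node $t$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is the largest size of a bag minus one, and the \emph{treewidth} of $G$ is the least possible width.

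We call a layering an \emph{$\ell$-layering} if $G$ has a tree decomposition in which every bag has at most $\ell$ vertices in every layer. The \emph{layered treewidth} of $G$ is the least $\ell$ for which $G$ has an $\ell$-layering. An $\ell$-layering of $G$ restricts to an $\ell$-layering of every subgraph. When we say that an $\ell$-layering is given, we mean only the layers and not the tree decomposition. Part (a) of the next lemma is immediate from the definition, and the other two parts are from \cite{DMW}, where (c) is attributed to Norin.

\begin{lem}[\cite{DMW}]\label{lem:ltw}
Let $G$ be an $n$-vertex graph with an $\ell$-layering. Then
\begin{enumerate}
\item[(a)] every subgraph of $G$ contained in $r$ layers has treewidth less than $\ell r$;
\item[(b)] $G$ has at most $(3\ell-1)n$ edges;
\item[(c)] $G$ has treewidth less than $2\sqrt{\ell n}$.
\end{enumerate}
\end{lem}

The \emph{strong product} $H\boxtimes P$ has vertex set $V(H)\times V(P)$. Two distinct vertices are adjacent if, in each coordinate, they are equal or adjacent. If $P$ is a path and $H$ has treewidth $t$, then the second coordinate is a $(t+1)$-layering. In particular, the product of a star and a path has a $2$-layering. A \emph{caterpillar} is a tree that becomes a path when its leaves are deleted.

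We use ETH through the following standard consequence \cite{IPZ,Book}: there is a constant $\delta>0$ such that no algorithm decides $3$-colourability in time $O(2^{\delta N})$, where $N$ is the number of vertices plus the number of edges.

Our main result is the following lower bound.

\begin{thm}\label{thm:lower}
Consider subgraph isomorphism, or induced subgraph isomorphism, where the pattern is a caterpillar of maximum degree $3$ and the host is given as a subgraph of the strong product of a star and a path. Assuming ETH,
\begin{enumerate}
\item[(a)] no algorithm solves the problem in time $2^{o(k)}n^{O(1)}$, and
\item[(b)] for some constant $\varepsilon>0$, no algorithm solves it in time $2^{\varepsilon\sqrt{k\log n}}\,n^{O(1)}$.
\end{enumerate}
\end{thm}

The next theorem shows that (a) is tight, and that (b) is tight up to a factor of $O(\sqrt{\log k})$ in the exponent.

\begin{thm}\label{thm:upper}
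Fix $\ell$ and $\Delta$. On hosts of layered treewidth at most $\ell$, subgraph isomorphism and induced subgraph isomorphism have deterministic algorithms with the following running times:
\begin{enumerate}
\item[(a)] $2^{O(k)}n$ for arbitrary patterns, if an $\ell$-layering is given;
\item[(b)] $2^{O(k)}n^2\log n$ for arbitrary patterns, if only the two graphs are given;
\item[(c)] $2^{O(\sqrt{k\log k\log n})}\,n$ for connected patterns of maximum degree at most $\Delta$, if an $\ell$-layering is given.
\end{enumerate}
\end{thm}

We record three consequences before turning to the proofs. The first is obtained by putting the two theorems together.

\begin{cor}
Fix $\ell\ge2$ and $t\ge1$. Consider either the graphs of layered treewidth at most $\ell$, or the subgraphs of products $H\boxtimes P$ with $H$ of treewidth at most $t$ and $P$ a path. On these hosts, subgraph isomorphism can be solved in time $2^{O(k)}n^{O(1)}$, and not in time $2^{o(k)}n^{O(1)}$ unless ETH fails.
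\end{cor}

By Lemma~\ref{lem:ltw}(c), the hosts in Theorem~\ref{thm:lower} lie in a subgraph-closed class with balanced separators of size $O(\sqrt n)$. Such a class has polynomial expansion \cite{DN}.

\begin{cor}
Assuming ETH, there is a subgraph-closed class with $O(\sqrt n)$ separators, and hence with polynomial expansion, in which a given $k$-vertex tree of maximum degree $3$ cannot be detected in time $2^{o(k)}n^{O(1)}$.
\end{cor}

A graph that can be drawn on a surface of Euler genus $g$ with at most $c$ crossings per edge has layered treewidth at most $(4g+6)(c+1)$ \cite{DEW}. Finding such a drawing is NP-hard already for $g=0$ and $c=1$ \cite{GB}, but Theorem~\ref{thm:upper}(b) does not need one.

\begin{cor}
For fixed $g$ and $c$, subgraph isomorphism can be solved in time $2^{O(k)}n^2\log n$ on hosts that can be drawn on a surface of Euler genus $g$ with at most $c$ crossings per edge, without being given a drawing.
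\end{cor}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $X$ be a non-empty graph, let $N=|V(X)|+|E(X)|$, and let $s$ be an integer with $1\le s\le N$. We construct a host $G$ and a pattern $F$ with
\begin{equation}\label{eq:size}
k=O(N^2/s)\qquad\text{and}\qquad n=O(3^sN^2).
\end{equation}
If $X$ is $3$-colourable then $G$ will contain an induced copy of $F$, and otherwise it will contain no copy of $F$. The theorem then follows by choosing $s$.

As in the usual ETH lower bound for finding cliques (see \cite[Chapter~14]{Book}), we start by forming groups of vertices. Split $V(X)$ into $\lceil |V(X)|/s\rceil$ non-empty groups of size at most $s$. Let $e_1,\dots,e_\mu$ be the edges of $X$ whose ends lie in different groups. For each $e_j$, add a new vertex adjacent to both ends of $e_j$, and let $\tau_j$ be the resulting triangle. This does not affect $3$-colourability. Split the new vertices into $\lceil\mu/s\rceil$ further non-empty groups of size at most $s$. Let $X_1,\dots,X_m$ be all the groups, so that $m\le\min\{N,\,N/s+2\}$.

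Each triangle $\tau_j$ meets three different groups. A colouring of the enlarged graph is proper if and only if it is proper on each group and on each $\tau_j$. We name the three colours $-1$, $0$ and $1$. We may assume that every group has a proper colouring, since otherwise $X$ is not $3$-colourable.

\paragraph{The host.} We define $G$ together with a layering. First we create the following vertices, all of which are called \emph{hubs}.
\begin{itemize}
\item For $1\le j\le\mu$ and each colour $c$, there is a \emph{colour hub} $h_{j,c}$ in layer $5j+c$.
\item For $0\le g\le m$, there is a \emph{connector} $z_g$. It lies in layer $-5g$ if $g$ is even, and in layer $5(\mu+g)$ if $g$ is odd.
\end{itemize}
There are $3\mu+m+1$ hubs, and no two of them are in the same layer.

For each group $X_g$ and each proper colouring $\alpha$ of $X_g$, add a path $P_{g,\alpha}$ from $z_{g-1}$ to $z_g$. It has one new vertex in each layer strictly between the layers of its ends, and it visits these layers in order. We call these paths \emph{routes}. The route $P_{g,\alpha}$ has $5(\mu+2g-1)\le15N$ edges, and it has an inner vertex in each of the layers $5,10,\dots,5\mu$.

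Whenever $\tau_j$ has a vertex $v$ in $X_g$, join the vertex of $P_{g,\alpha}$ in layer $5j$ to the colour hub $h_{j,\alpha(v)}$. That vertex of the route is called a \emph{port}. Finally, attach two pendant vertices to each of $z_0$ and $z_m$, and one to every other connector. This completes $G$.

Take a star with one leaf for each route and one leaf for each pendant vertex. Map the hubs to the centre, the inner vertices of each route to the leaf of that route, and each pendant vertex to its own leaf. Put each pendant vertex in the layer of its connector. This map and the layering exhibit $G$ as a subgraph of the strong product of a star and a path.

We use the following properties of $G$.
\begin{enumerate}
\item[(i)] Every vertex of degree at least $3$ is a hub or a port. A port has degree exactly $3$, and exactly one of its neighbours is a colour hub.
\item[(ii)] Every neighbour of a colour hub is a port. Every neighbour of a connector has degree at most $2$.
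\item[(iii)] If each end of a subpath of a route is a port or a connector, then the length of that subpath is a multiple of $5$.
\end{enumerate}

\paragraph{The pattern.} A \emph{full path} is a path from $z_0$ to $z_m$ that consists of one route for each group. These are exactly the paths from $z_0$ to $z_m$ in $G$ that avoid the colour hubs. All full paths have the same length, and they have their ports and connectors in the same positions. Each contains $3\mu$ ports and $m+1$ connectors.

Let $R$ be a path of this common length, and \emph{mark} its vertices at the positions of the ports and connectors. The pattern $F$ is obtained from $R$ by attaching pendant vertices so that every marked vertex has degree exactly $3$. Thus $F$ is a caterpillar of maximum degree $3$. The distance between any two marked vertices is a multiple of $5$, and the number of marked vertices equals the number of hubs of $G$.

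The bounds in \eqref{eq:size} hold because there are $m=O(N/s)$ groups, each with at most $3^s$ routes of length $O(N)$. The construction takes time $3^sN^{O(1)}$.

\paragraph{From a colouring to a copy.} Suppose that $X$ is $3$-colourable, and extend a proper colouring to the added vertices. Its restrictions to the groups select a full path. For each $j$, the three ports of this path in layer $5j$ are adjacent to three different colour hubs, since $\tau_j$ is properly coloured. Hence every colour hub has exactly one neighbour on the path. The path, the colour hubs and the pendant vertices at the connectors induce a copy of $F$.

\paragraph{From a copy to a colouring.} Now let $\varphi\colon V(F)\to V(G)$ be an injection that maps edges to edges. The main point is to show that $\varphi(R)$ cannot change routes at a colour hub.

Let $x$ be a marked vertex, and let $N[x]$ consist of $x$ and its three neighbours in $F$. By (i), either $\varphi(x)$ is a hub, or it is a port all of whose neighbours are in $\varphi(N[x])$. In both cases $\varphi(N[x])$ contains a hub. The sets $N[x]$ are pairwise disjoint, and there are as many of them as there are hubs. Therefore
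\begin{enumerate}
\item[(iv)] each set $\varphi(N[x])$ contains exactly one hub, and every hub lies in one of these sets.
\end{enumerate}
Since $\varphi(x)$ has degree at least $3$, it is not adjacent to a connector, by (ii). Together with (iv), this gives
\begin{enumerate}
\item[(v)] every connector is the image of a marked vertex.
\end{enumerate}

Let $u_0,u_1,\dots,u_r$ be a subpath of $R$ between two consecutive marked vertices. Thus $r$ is a positive multiple of $5$. By (iv), none of $u_2,\dots,u_{r-2}$ is mapped to a hub, and at most one of $u_0,u_1$ is. Define
\[
a=\begin{cases}
1&\text{if $\varphi(u_0)$ is a colour hub,}\\
2&\text{if $\varphi(u_1)$ is a colour hub,}\\
0&\text{otherwise.}
\end{cases}
\]
Define $b$ in the same way from $u_r$ and $u_{r-1}$. Then $a+b\le4<r$. Let $Q$ be the image of the path $u_a,\dots,u_{r-b}$.

The vertex $\varphi(u_a)$ is a port or a connector. This follows from (i) if $a=0$, and from (ii) otherwise. The same holds for $\varphi(u_{r-b})$. The path $Q$ contains no colour hub, by the choice of $a$ and $b$. No inner vertex of $Q$ is a connector, by (v). Hence $Q$ is a subpath of a single route. By (iii), its length $r-a-b$ is a multiple of $5$, and so $a=b=0$. This holds for every two consecutive marked vertices, so $\varphi(R)$ contains no colour hub.

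By (v), the path $\varphi(R)$ contains $z_0$ and $z_m$. Its subpath between them avoids the colour hubs, so it is a full path. Since a full path is as long as $R$, the path $\varphi(R)$ is itself a full path. Say it consists of the routes $P_{1,\alpha_1},\dots,P_{m,\alpha_m}$.

By (i), the $3\mu+m+1$ marked vertices are mapped to ports and connectors of this path, of which there are also $3\mu+m+1$. So every port of the path is the image of a marked vertex. The pendant neighbour of that marked vertex must be mapped to the colour hub adjacent to the port. Since $\varphi$ is injective, the three ports of the path in layer $5j$ are adjacent to different colour hubs, for each $j$. In other words, $\alpha_1,\dots,\alpha_m$ give three different colours to the vertices of $\tau_j$. Each $\alpha_g$ is proper on its own group, so $X$ is $3$-colourable.

\paragraph{The choice of $s$.} Suppose that some algorithm runs in time $2^{o(k)}n^c$ for a constant $c\ge1$. Take $s=\lceil\gamma N\rceil$, where $0<\gamma<1$ is a constant with $3^{c\gamma}<2^\delta$. Then $k=O(N)$ by \eqref{eq:size}. So we decide whether $X$ is $3$-colourable in time $2^{o(N)}3^{c\gamma N}=O(2^{\delta N})$, which contradicts ETH. This proves (a).

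For (b), take $s=\lceil\sqrt N\rceil$. By \eqref{eq:size}, we have $n=2^{o(N)}$ and $\sqrt{k\log n}\le CN$ for an absolute constant $C$. Let $\varepsilon=\delta/(2C)$. An algorithm with running time $2^{\varepsilon\sqrt{k\log n}}n^{O(1)}$ would decide whether $X$ is $3$-colourable in time $2^{\delta N/2+o(N)}$, which again contradicts ETH. \qed

\medskip
The last argument works for every choice of $s$ with $\log N\le s=o(N)$. So the bound in (b) is not tied to one particular relation between $k$ and $n$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $B\subseteq V(G)$. Two subgraphs of $G$ have the same \emph{$B$-type} if they contain the same vertices of $B$ and there is an isomorphism between them that fixes each of these vertices. A dynamic program that has reached a bag $B$ needs to remember only the $B$-types of its partial solutions. Identifying isomorphic partial solutions in this way is an idea of Bodlaender, Nederlof and van der Zanden \cite{BNZ}, who used it for minor-free hosts. We first bound the number of types and then derive the three algorithms.

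To count types, we order the vertices first by layer and then by their left-to-right position in a tree. Dujmovi\'c \cite{Duj} used orders of this kind to build track layouts from layered separators. We show that only exponentially many ordered subgraphs occur. (Classes of ordered graphs with this property are studied in general in \cite{TW4}.) In the lemma, $B$ is an arbitrary set that need not be related to the layering or to its tree decomposition.

\begin{lem}\label{lem:types}
Let $G$ have layered treewidth at most $\ell$, and let $B\subseteq V(G)$. The subgraphs of $G$ with at most $k$ vertices have $2^{O(\ell(k+|B|))}$ different $B$-types.
\end{lem}

\begin{proof}
Fix an $\ell$-layering and a tree decomposition that witnesses it. Root the tree and number its nodes in depth-first preorder. Every node counts as its own ancestor. For a vertex $v$, let $t_v$ be the node nearest to the root whose bag contains $v$. Let $\prec$ be a total order on $V(G)$ that sorts the vertices $v$ by the number of $t_v$, with ties broken arbitrarily. Let $<$ be the total order that sorts the vertices by layer, and by $\prec$ within each layer. We count ordered graphs up to order-preserving isomorphism.

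First consider a subgraph $J$ that has $s$ vertices and is contained in two layers. We claim that there are at most $(4\cdot9^\ell)^s$ possibilities for the ordered graph $(J,\prec)$.

For $u,v\in V(J)$, say that $u$ is \emph{above} $v$ if $u\preceq v$ and $t_u$ is an ancestor of $t_v$. This is a partial order in which the vertices above any given vertex form a chain. It is therefore the ancestor relation of a rooted forest on $V(J)$. The descendants of any node of the tree are numbered consecutively. So the descendants of any vertex $u$ in the forest form an interval of $(V(J),\prec)$ that starts at $u$. Thus $\prec$ is a preorder of the forest. The number of such forests on an ordered set of size $s$ is a Catalan number, and is at most $4^s$.

For $v\in V(J)$, let
\[
A_v=\{u\in V(J)\cap B_{t_v}: u\preceq v\}.
\]
Then $|A_v|\le2\ell$, and every vertex of $A_v$ is above $v$. These sets have two further properties.
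\begin{enumerate}
\item[(1)] If $u\prec v$ and $uv\in E(J)$, then $u\in A_v$. Indeed, some bag $B_t$ contains both $u$ and $v$. Both $t_u$ and $t_v$ are ancestors of $t$, and $u\prec v$. So $t_v$ lies on the path from $t_u$ to $t$, and $u\in B_{t_v}$.
\item[(2)] If $v$ is a root of the forest, then $A_v=\{v\}$. If $v$ has parent $v'$, then $A_v\setminus\{v\}\subseteq A_{v'}$. Indeed, any $u\in A_v\setminus\{v\}$ is above $v'$. So $t_{v'}$ lies on the path from $t_u$ to $t_v$, and $u\in B_{t_{v'}}$.
\end{enumerate}
Given the forest, go through the vertices in the order $\prec$. For a vertex $v$ with parent $v'$, record for each member of $A_{v'}$ whether it is outside $A_v$, is in $A_v$ and not adjacent to $v$, or is adjacent to $v$. This gives at most $3^{2\ell}$ possibilities for each $v$. By (1) and (2), these records determine all the sets $A_v$ and all the edges of $J$. The claim follows.

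Now let $J$ be any subgraph of $G$ with $s$ vertices. Let $W_1,\dots,W_r$ be the non-empty intersections of $V(J)$ with the layers, in order, and let $W_{r+1}=\emptyset$. Every edge of $J$ lies in one of the graphs $J_i=J[W_i\cup W_{i+1}]$. Hence the ordered graph $(J,<)$ is determined by
\begin{itemize}
\item the sequence $|W_1|,\dots,|W_r|$,
\item the ordered graphs $(J_i,\prec)$, and
\item one bit for each vertex of each $J_i$, which tells whether it is in $W_i$.
\end{itemize}
Each vertex is in at most two of the graphs $J_i$. So the number of possibilities for $(J,<)$ is at most $2^s(8\cdot9^\ell)^{2s}=2^{O(\ell s)}$.

Finally, let $J$ have at most $k$ vertices. Let $J^+$ be obtained from $J$ by adding the missing vertices of $B$ as isolated vertices. Record the ordered graph $(J^+,<)$, and record for each of its vertices whether it is in $V(J)\setminus B$, in $V(J)\cap B$, or in $B\setminus V(J)$. The $i$-th vertex that is recorded as belonging to $B$ is the $i$-th vertex of $B$ in the order $<$. So the record determines the $B$-type of $J$. Since $J^+$ has at most $k+|B|$ vertices, there are $2^{O(\ell(k+|B|))}$ possible records.
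\end{proof}

Because $B$ is arbitrary, we may run the dynamic program on any tree decomposition of small width. This gives part (a) of the next lemma. Part (b) is essentially the algorithm of Matou\v sek and Thomas \cite{MT}. Both parts are proved in the appendix.

\begin{lem}\label{lem:dp}
Fix $\ell$ and $\Delta$. Given an integer $w\ge1$ and a host of layered treewidth at most $\ell$ and treewidth at most $w$, subgraph isomorphism and induced subgraph isomorphism can be solved
\begin{enumerate}
\item[(a)] in time $2^{O(k+w)}n$ for arbitrary patterns, and
\item[(b)] in time $2^{O(w\log k+\sqrt k)}n$ for connected patterns of maximum degree at most $\Delta$.
\end{enumerate}
\end{lem}

It remains to reduce the treewidth of the host. Each reduction below passes to induced subgraphs, so it applies to both versions of the problem.

\paragraph{Part (a).} We use Baker's technique as in \cite{Epp99}. For $0\le i\le k$, let $G_i$ be obtained from $G$ by deleting the layers congruent to $i$ modulo $k+1$. Any copy of $F$ lies in one of these $k+1$ graphs. Each component of $G_i$ is contained in $k$ layers, so $G_i$ has treewidth less than $\ell k$ by Lemma~\ref{lem:ltw}(a). Applying Lemma~\ref{lem:dp}(a) to every $G_i$ takes time $2^{O(k)}n$.

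\paragraph{Part (b).} Suppose first that $F$ is connected. Then any copy of $F$ lies in a ball of radius $k$. In any $\ell$-layering such a ball is contained in $2k+1$ layers, so it induces a graph of treewidth less than $\ell(2k+1)$. Applying Lemma~\ref{lem:dp}(a) to all $n$ balls takes time $2^{O(k)}n^2$, and does not require the layering.

Now let $F$ have components $F_1,\dots,F_r$. We keep their copies disjoint by colour coding \cite{AYZ}. In the induced case we also colour their out-neighbours, in the manner of random separation \cite{CCC}. By Lemma~\ref{lem:ltw}(b), every non-empty subgraph of $G$ has a vertex of degree less than $6\ell$. So in linear time we can orient $G$ with all out-degrees less than $6\ell$. Let $q=6\ell k$. Naor, Schulman and Srinivasan \cite{NSS} construct, in time $2^{O(q)}n\log n$, a family of $2^{O(q)}\log n$ maps $\chi\colon V(G)\to\{1,\dots,q\}$ such that every set of at most $q$ vertices is mapped injectively by some member.

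Consider a map $\chi$ in this family and a set $Z\subseteq\{1,\dots,q\}$. For $A\subseteq Z$, let $G_A$ be the subgraph induced by the vertices $v$ with $\chi(v)\in A$. In the induced case, omit those $v$ that have an out-neighbour $u$ with $\chi(u)\in Z\setminus A$. If $A$ and $A'$ are disjoint, then $G_A$ and $G_{A'}$ are disjoint, and in the induced case no edge joins them. Hence $G$ has a copy of $F$ of the required kind if
\begin{enumerate}
\item[$(*)$] there are pairwise disjoint sets $A_1,\dots,A_r\subseteq Z$ such that each $G_{A_i}$ has such a copy of $F_i$.
\end{enumerate}

Conversely, suppose that $G$ has such a copy of $F$. Let $K$ be its vertex set, and let $K_i\subseteq K$ correspond to $F_i$. The set $K^+$, consisting of $K$ and all its out-neighbours, has at most $q$ vertices. Choose $\chi$ injective on $K^+$, and let $Z=\chi(K)$ and $A_i=\chi(K_i)$. If an out-neighbour $u$ of a vertex in $K_i$ has $\chi(u)\in Z\setminus A_i$, then $u\in K\setminus K_i$ by injectivity. This cannot happen for an induced copy. So $K_i\subseteq V(G_{A_i})$ in both cases, and $(*)$ holds.

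For each $\chi$ and $Z$, we use the connected case to test every $F_i$ against every $G_A$. We then decide $(*)$ by computing the possible unions $A_1\cup\dots\cup A_i$ for $i=1,\dots,r$ in turn, which takes time $2^{O(q)}$. The total time is $2^{O(k)}n^2\log n$.

\paragraph{Part (c).} Here the copy is allowed to meet the deleted layers, and we guess where it does so, as in \cite{DFLRS}. Let
\[
p=\left\lceil\sqrt{k\log n/\log k}\,\right\rceil.
\]
For $0\le i<p$, let $U_i$ be the union of the layers congruent to $i$ modulo $p$. Any copy of $F$ has at most $k/p$ vertices in some $U_i$. For each $i$ and each $Y\subseteq U_i$ with $|Y|\le k/p$, apply Lemma~\ref{lem:dp}(b) to $G-(U_i\setminus Y)$.

By Lemma~\ref{lem:ltw}(a), the graph $G-U_i$ has treewidth less than $\ell p$. So $G-(U_i\setminus Y)$ has treewidth at most $\ell p+k/p$. There are at most $p(n+1)^{k/p}$ choices of $i$ and $Y$. Since $k\le n$, the total time is
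\[
2^{O((k/p)\log n+p\log k+\sqrt k)}\,n=2^{O(\sqrt{k\log k\log n})}\,n .
\]
All three parts of Theorem~\ref{thm:upper} are now proved. \qed

\section{Conclusions}\label{sec:conclusion}

Layered treewidth and product structure account for many properties of planar graphs. For subgraph isomorphism they give single-exponential algorithms and, assuming ETH, nothing faster. The subexponential algorithms for planar graphs must therefore use a property that already fails in the product of a star and a path.

The instances that prove Theorem~\ref{thm:lower}(a) have hosts that are much larger than their patterns. For connected patterns of bounded degree this is unavoidable, since the running time in Theorem~\ref{thm:upper}(c) is $2^{o(k)}$ whenever $\log n=o(k/\log k)$. We have not closed the gap of $\sqrt{\log k}$ between the exponents in Theorem~\ref{thm:lower}(b) and Theorem~\ref{thm:upper}(c). It arises because the algorithm records which vertex of the pattern is placed on each vertex of a bag, while the reduction uses only whether a hub is occupied.

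Two other questions remain. Can the running time $2^{O(k)}n$ be achieved when no layering is given? And is there a $2^{O(k)}n^{O(1)}$ algorithm on every subgraph-closed class with strongly sublinear separators? Our proof uses the layers both to count types and to reduce the treewidth to $O(k)$, so both steps would have to be replaced.

\appendix

\section{Dynamic Programming Lemma}

The dynamic program behind Lemma~\ref{lem:dp} is of a standard kind. We give the details because we need its dependence on $k$ and $w$. It uses two published algorithms. Korhonen's algorithm \cite{Kor} takes a graph of treewidth at most $w$ and finds a tree decomposition of width at most $2w+1$ in time $2^{O(w)}n$. Babai's algorithm \cite{Babai} tests isomorphism of vertex-coloured graphs with at most $k$ vertices in time $2^{(\log k)^{O(1)}}$, which is $2^{O(\sqrt k)}$.

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
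Compute a tree decomposition of width at most $2w+1$. In time $w^{O(1)}n$, convert it into a \emph{nice} one with $O(wn)$ nodes, without increasing the width \cite[Chapter~7]{Book}. That is, the tree is rooted, the root and the leaves have empty bags, and every non-leaf node is of one of three kinds. An \emph{introduce} node adds one vertex to the bag of its only child. A \emph{forget} node removes one vertex from the bag of its only child. A \emph{join} node has two children with the same bag as its own.

For a node $t$, let $V_t$ be the union of the bags at and below $t$. Let $G_t$ be obtained from $G[V_t]$ by deleting the edges with both ends in $B_t$. The \emph{table} of $t$ lists the $B_t$-types of the subgraphs of $G_t$ with at most $k$ vertices. In the induced case it lists only the types of induced subgraphs of $G_t$. An entry is stored as a graph in which the vertices of $B_t$ carry their names and all other vertices are unnamed. The tables are computed from the leaves upwards.
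\begin{itemize}
\item At a leaf, the only entry is the empty graph.
\item Suppose that $t$ introduces $v$. Then $v$ is isolated in $G_t$. Take each entry of the child, both with and without a new isolated vertex named $v$.
\item Suppose that $t$ forgets $v$. Then $G_t$ arises from the graph of the child by adding the edges of $G$ between $v$ and $B_t$. Keep the entries that do not contain $v$. For each entry that contains $v$, consider the edges of $G$ between $v$ and the other named vertices of the entry. Add each subset of these edges in turn (only the whole set, in the induced case), and erase the name of $v$.
\item Suppose that $t$ is a join node. Then $G_t$ is the union of the graphs of its children, which share the vertex set $B_t$ and no edge. For each pair of entries, one from each child, that have the same named vertices, glue the two entries along these vertices.
\end{itemize}
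After each step, discard the entries with more than $k$ vertices. Then remove duplicates by isomorphism tests in which the names serve as colours. At the root we have $G_t=G$ and $B_t=\emptyset$. So the answer is positive if and only if some entry at the root is isomorphic to $F$.

If every table has at most $M$ entries, the running time is $M^{O(1)}2^{O(w+\sqrt k)}n$. Every entry is the $B_t$-type of a subgraph of $G$, so Lemma~\ref{lem:types} gives $M=2^{O(k+w)}$. This proves (a).

For (b) we prune the tables. Let $F'$ be a copy of $F$ of the required kind, and call $F'\cap G_t$ its \emph{trace} at $t$. Every edge of $G$ incident to $V_t\setminus B_t$ belongs to $G_t$. So the trace consists of the vertices of $F'$ in $B_t$, some components of $F'-B_t$, and all edges of $F'$ incident to these components. Its type is thus determined by a partial injection $\psi$ from $B_t$ to $V(F)$ and a set of components of $F-\operatorname{im}\psi$.

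Since $F$ is connected and has maximum degree at most $\Delta$, the graph $F-\operatorname{im}\psi$ has at most $\Delta|B_t|+1$ components. Hence we can generate a list of at most
\[
(k+1)^{|B_t|}\,2^{\Delta|B_t|+1}=2^{O(w\log k)}
\]
candidates that includes the type of every trace at $t$. After each step, discard the entries that are not isomorphic to a candidate. Every remaining entry is still an entry of the unpruned table. The rules above build the trace of $F'$ at a node from its traces at the children, so all traces of $F'$ survive. The algorithm therefore remains correct, and it now runs in time $2^{O(w\log k+\sqrt k)}n$.
\end{proof}

\end{document}
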